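\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\GA}{\mathfrak A}
\newcommand{\GW}{\mathfrak W}
\newcommand{\GH}{\mathfrak H}
\newcommand{\CC}{\mathcal C}
\newcommand{\SN}{\mathsf N}
\newcommand{\SD}{\mathsf D}
\newcommand{\lu}{\langle}
\newcommand{\ru}{\rangle}
\newcommand{\too}{\rightsquigarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
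\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Widom's Conjecture via plane waves]
{Quasi-classical asymptotics via plane waves:\\
a short proof of Widom's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~Widom conjectured, and A.V.~Sobolev proved, a two-term asymptotic
formula for traces of functions of a pseudo-differential operator whose
symbol jumps both in position and in momentum. We give a short
self-contained proof of Sobolev's theorems. It covers all of his symbols
and test functions, and needs only $C^1$-smoothness of the two boundaries.
The trace is written as an integral over plane waves. For each plane wave,
the resolvent identity and one rescaling at the boundary lead to an
explicitly solvable problem on the half-line. Neither trace norm estimates
nor symbolic calculus are required.
\end{abstract}

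\maketitle
\tableofcontents

\section{Introduction}

Let $\La,\Om\subset\R^d$ be bounded domains with characteristic functions
$\chi_\La,\chi_\Om$. Given a symbol $a=a(x,\xi)$ and a large parameter
$\al$, define the operators
\[
(\op(a)u)(x)=\Bigl(\frac{\al}{2\pi}\Bigr)^d
\iint e^{i\al(x-y)\cdot\xi}a(x,\xi)u(y)\,dy\,d\xi,
\qquad P=\op(\chi_\Om),
\]
in $L^2(\R^d)$, and put
\begin{equation}\label{T:eq}
T(a)=\chi_\La P\op(a)P\chi_\La,\qquad
S(a)=\chi_\La P\,\re\op(a)\,P\chi_\La .
\end{equation}
Widom's Conjecture \cite{W82} says that for suitable functions $g$ with
$g(0)=0$,
\begin{equation}\label{widom:eq}
\tr g(T(a))=\al^d\,\GW_0(g(a))
+\al^{d-1}\log\al\ \GW_1(\GA(g;a))+o(\al^{d-1}\log\al)
\end{equation}
as $\al\to\infty$. Here
\begin{gather*}
\GW_0(f)=\frac1{(2\pi)^d}\int_\La\int_\Om f(x,\xi)\,d\xi\,dx,\qquad
\GA(g;\beta)=\frac1{(2\pi)^2}\int_0^1
\frac{g(\beta t)-tg(\beta)}{t(1-t)}\,dt,\\
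\GW_1(f)=\frac1{(2\pi)^{d-1}}\int_{\p\La}\int_{\p\Om}f(x,\xi)\,
|n_{\p\La}(x)\cdot n_{\p\Om}(\xi)|\,dS_\xi\,dS_x,
\end{gather*}
and $n_{\p\La},n_{\p\Om}$ are the unit normals. The conjecture was proved
by A.V.~Sobolev \cite{Sob}. Our aim is to obtain his results by a much
shorter argument.

The one-dimensional formula is due to H.~Landau and H.~Widom \cite{LW} and
to H.~Widom \cite{W82}, who later settled the case where one of the domains
is a half-space \cite{W90}. For general domains, D.~Gioev \cite{G} found
the order of the second term, and R.~Helling, H.~Leschke and W.~Spitzer
\cite{HLS} computed it for quadratic $g$. Much of the interest in the
problem comes from the entanglement entropy of free fermions, see
\cite{GK,LSS}. The theorems of \cite{Sob} have been extended to piecewise
smooth domains \cite{Sob15} and to matrix-valued symbols \cite{BM}. An
analogue for spectral projections of Schr\"odinger operators is proved by
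P.~Ma and D.~Zheng \cite{MZ}.

The closest recent work is that of S.~Fournais, M.~Dam Larsen,
R.~Seiringer and J.P.~Solovej \cite{FLSS}. As reported in \cite{KL}, it
establishes \eqref{widom:eq} for $a=1$, polynomial $g$, and arbitrary sets
of finite measure and finite perimeter. In \cite{MZ} it is described as a
result on momentum multipliers. Thus its domains are far more general than
ours, while the theorems of \cite{Sob}, and those below, allow the symbol
to depend on $x$ as well. We know \cite{FLSS} only through these two
accounts. We have therefore not been able to compare the proofs directly,
and some overlap in method is possible.

Our proof has three ingredients:
\begin{itemize}
\item[1.] A formula expressing the trace as an integral over the plane
waves $e^{i\al x\cdot\xi}$, $\xi\in\Om$.
\item[2.] The spectral measure of one vector for a model operator in
dimension one.
\item[3.] A rescaling at $\p\La$, which turns the problem for a single
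plane wave into the model problem.
\end{itemize}
Let $\xi\in\Om$ be at distance of order $\om$ from $\p\Om$, and put
$\e=(\al\om)^{-1}$. After conjugation by the plane wave, the projection
$I-P$ retains only frequencies of size $\gtrsim\e^{-1}$. Applied to
$\chi_\La$, it produces a boundary layer of width $\e$ and of squared norm
$O(\e)$. The resolvent identity shows that the contribution of the plane
wave differs from its classical value by a quadratic expression in such
layers, and the rescaling shows that this difference is asymptotically
proportional to $\e$. The logarithm in \eqref{widom:eq} is then the
integral $\int_{1/\al}^1\om^{-1}d\om$.

Let us compare this with \cite{Sob}. There the boundary $\p\La$ is replaced
by hyperplanes on the cells of a multi-scale covering, and the errors are
summed in the trace norm. The resulting one-dimensional problems involve
unions of intervals, which are controlled by a geometric lemma requiring
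$\p\Om\in C^3$. The formula is obtained first for polynomials, and further
estimates extend it to other functions. None of these steps appears below,
because after Step~1 we only estimate $L^2$-norms of functions, and we work
with resolvents from the start.

Several of our tools are borrowed. Computing traces on plane waves is
familiar from F.A.~Berezin's work \cite{Ber}. That the error is quadratic
in the off-diagonal part of the operator is the principle behind the
Szeg\H o type theorems of A.~Laptev and Yu.~Safarov \cite{LS}.
Lemma~\ref{tail:lem} is a form of the Fourier tail estimate used in
\cite{G}. The model operator is diagonalised by the Mellin transform, as in
\cite{W82,Sob}. Definition~\ref{conv:defn} is a boundary layer version of
the strong two-scale convergence of G.~Nguetseng and G.~Allaire
\cite{Ng,Al}, and an instance of the convergence in varying Hilbert spaces
of K.~Kuwae and T.~Shioya \cite{KS}. The last section uses the
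Helffer--Sj\"ostrand formula \cite{HS}. What we need from these sources is
proved below.

\medskip
\noindent\textbf{Notation.}
We write $h=\al^{-1}$, where $\al\ge2$, and $\chi=\chi_\La$,
$D=-i\nabla$, $\lu y\ru=(1+|y|^2)^{1/2}$. Functions are identified with the
corresponding multiplication operators. The symbols $\|\cdot\|$ and
$(\cdot,\cdot)$ denote the Hilbert space (or operator) norm and the scalar
product, linear in the first argument; $\|\cdot\|_p$ is the $L^p$-norm, and
$\|\phi\|_{C^1}=\|\phi\|_\infty+\|\nabla\phi\|_\infty$. The Fourier
transform $\hat u$ is unitary. Constants $C$ may depend on $\La,\Om,a$, but
not on $\al$, $\xi$, or the spectral parameter $z$.

\section{Main result}

\subsection{Definitions and main results}
A domain is said to be $C^1$ if near each boundary point, in suitable
Cartesian coordinates, it is the region $x_d>\Phi(x_1,\dots,x_{d-1})$ with
$\Phi\in C^1$. As in \cite{Sob}, we measure symbols by the norms
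\[
\SN^{(n,m)}(a;\ell,\rho)=\max_{k\le n,\ j\le m}\ \sup_{x,\xi}\
\ell^k\rho^j|\nabla_x^k\nabla_\xi^ja(x,\xi)|.
\]
The following is assumed throughout.

\begin{cond}\label{main:cond}
The domains $\La,\Om\subset\R^d$, $d\ge2$, are bounded and $C^1$. The
symbol $a$ is supported in the product of a ball of radius $\ell$ in $x$
and a ball of radius $\rho$ in $\xi$, and
$\SN^{(2,d+2)}(a;\ell,\rho)<\infty$.
\end{cond}

Put
\[
\check a(x,y)=\frac1{(2\pi)^d}\int e^{-iy\cdot\xi}a(x,\xi)\,d\xi,\qquad
t_0=\int\sup_x|\check a(x,y)|\,dy.
\]
Integration by parts in $\xi$ gives
$|\check a(x,y)|\le C_d\,\rho^d\lu\rho y\ru^{-d-2}
\SN^{(0,d+2)}(a;\ell,\rho)$, and a similar bound for $\nabla_x\check a$.
Hence, with a constant $C_d'$ depending only on $d$,
\begin{equation}\label{check:eq}
t_0\le C_d'\,\SN^{(0,d+2)}(a;\ell,\rho),\qquad
|\check a(x,y)|+|\nabla_x\check a(x,y)|\le C\lu y\ru^{-d-2}.
\end{equation}

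\begin{thm}\label{anal:thm}
Let $g$ be analytic in a disk centred at $0$ of radius greater than $t_0$,
and let $g(0)=0$. Then \eqref{widom:eq} holds.
\end{thm}

\begin{thm}\label{smooth:thm}
Let $g\in C^\infty(\R)$ and $g(0)=0$. Then, as $\al\to\infty$,
\[
\tr g(S(a))=\al^d\,\GW_0(g(\re a))
+\al^{d-1}\log\al\ \GW_1(\GA(g;\re a))+o(\al^{d-1}\log\al).
\]
\end{thm}

\begin{rem}
The two main theorems of \cite{Sob} assume in addition that $\Om$ is $C^3$
and that $\SN^{(d+2,d+2)}(a;\ell,\rho)<\infty$. In the analytic case they
take the radius of the disk to be a sufficiently large multiple of this
norm. By \eqref{check:eq}, they are contained in Theorems~\ref{anal:thm}
and~\ref{smooth:thm}.
\end{rem}

We prove both theorems at once. Let $T=\chi PAP\chi$, where either
\begin{align*}
\text{(T)}\qquad &A=\op(a), && b=a,
&&\Sigma=\{z\in\mathbb C:|z|\le t_0\},\quad\text{or}\\
\text{(S)}\qquad &A=\re\op(a), && b=\re a, &&\Sigma=[-t_0,t_0].
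\end{align*}
For $z\notin\Sigma$ put $g_z(t)=t(t-z)^{-1}$ and
$r=r(z)=1+\dist(z,\Sigma)^{-1}$. The definition of $\GA$ gives
\begin{equation}\label{GAz:eq}
\GA(g_z;\beta)=\frac1{(2\pi)^2}\int_0^1
\frac{\beta^2\,dt}{(\beta-z)(\beta t-z)},\qquad\beta\in\Sigma .
\end{equation}
Denote
\[
\mathcal E_\al(g)=\frac{\tr g(T)-\al^d\,\GW_0(g(b))}{\al^{d-1}\log\al}.
\]
The essential case of the main theorems is the following one.

\begin{thm}\label{res:thm}
For all $z\notin\Sigma$ we have $|\mathcal E_\al(g_z)|\le Cr^5$, and
$\mathcal E_\al(g_z)\to\GW_1(\GA(g_z;b))$ as $\al\to\infty$.
\end{thm}

\subsection{Plan of the paper}
Section~\ref{plane:sect} contains two elementary estimates and the trace
formula. The model problem is solved in Section~\ref{model:sect}, and the
rescaling is carried out in Section~\ref{flat:sect}. These are combined in
Section~\ref{proof:sect} to prove Theorem~\ref{res:thm}, from which the
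main theorems are deduced in Section~\ref{close:sect}.

\section{Reduction to plane waves}\label{plane:sect}

\subsection{Defining functions}
Fix a real function $\la\in C^1(\R^d)$, constant outside a compact set,
such that
\[
\La=\{\la>0\},\qquad \p\La=\{\la=0\},\qquad
\nabla\la\ne0\ \text{on}\ \p\La,\qquad|\nabla\la|\le1 .
\]
To obtain it, glue the local functions $x_d-\Phi$, the constant $1$ on
$\La$ and the constant $-1$ outside $\overline\La$ by a partition of unity,
and multiply by a small number. At a boundary point the local gradients are
positive multiples of the same normal, so they do not cancel.

On the level surfaces of $\la$ put $d\sigma=|\nabla\la|^{-1}dS$. Since
$s=\la(x)$ can be used as a local coordinate, we have $dx=d\sigma\,ds$ near
$\p\La$, and $\int_{\la=s}f\,d\sigma$ is continuous near $s=0$ for every
continuous $f$. In particular $|\{|\la|\le s\}|\le Cs$ for small $s$. As
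$\La$ is bounded, it follows that for all $s>0$ and $y\in\R^d$
\begin{equation}\label{layer:eq}
|\{0<\la\le s\}|\le Cs,\qquad |\La\triangle(\La+y)|\le C|y| .
\end{equation}
Let $\om$ be a function with the same properties for $\Om$, and write
$d\sigma=|\nabla\om|^{-1}dS$ on its level surfaces. Then \eqref{layer:eq}
holds for $\om$ and $\Om$, and for $f\in C(\overline\Om)$
\begin{equation}\label{log:eq}
\int_{\om>h}\frac{f(\xi)}{\om(\xi)}\,d\xi
=\log\al\int_{\p\Om}f\,d\sigma+o(\log\al),\qquad\al\to\infty .
\end{equation}

\subsection{The smooth symbol}
For $\xi\in\Om$ let $e_\xi(x)=e^{i\al x\cdot\xi}$. For an operator $X$ we
write $X_\xi=e_\xi^{-1}Xe_\xi$, and we put $b_\xi=b(\,\cdot\,,\xi)$. Since
$a(x,\xi)=\int\check a(x,y)e^{iy\cdot\xi}dy$, we have
\begin{equation}\label{shift:eq}
\begin{aligned}
(\op(a)_\xi\,w)(x)&=\int\check a(x,y)\,e^{iy\cdot\xi}\,w(x+hy)\,dy,\\
(\op(a)^*_\xi\,w)(x)&=\int\overline{\check a(x-hy,y)}\,
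e^{-iy\cdot\xi}\,w(x-hy)\,dy .
\end{aligned}
\end{equation}
These formulas define $A_\xi$ on every $L^p$, $1\le p\le\infty$. They show
that $\|A\|\le t_0$, and clearly $|b|\le t_0$. In case (S) the operator $T$
is self-adjoint. Thus in both cases
\[
\|(T_\xi-z)^{-1}\|\le r,\qquad |b-z|^{-1}\le r .
\]

\begin{lem}\label{smooth:lem}
We have $\|A_\xi1-b_\xi\|\le Ch$. The operator $Y=A_\xi-b_\xi$ satisfies
\begin{equation}\label{Y:eq}
\|Yw\|_p\le C\int\lu y\ru^{-d-2}
\bigl(\|w(\cdot+hy)-w\|_p+h|y|\,\|w\|_p\bigr)\,dy,\quad1\le p\le\infty,
\end{equation}
and for $u=\phi\chi$ with $\phi\in C^1$,
\begin{equation}\label{Yu:eq}
\|Yu\|_1\le Ch\|\phi\|_{C^1},\qquad\|Yu\|\le C\sqrt h\,\|\phi\|_{C^1}.
\end{equation}
The bounds \eqref{Y:eq} and \eqref{Yu:eq} also hold for $Y^*$.
\end{lem}

\begin{proof}
With $h$ replaced by $0$, the right-hand sides of \eqref{shift:eq} become
$a(x,\xi)w(x)$ and $\overline{a(x,\xi)}w(x)$. Subtracting and using
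\eqref{check:eq}, we get \eqref{Y:eq}. For $w=1$ the same subtraction gives
the first claim, because $\check a(\,\cdot\,,y)$ is supported in a fixed
ball, so that
$\|\check a(\cdot-hy,y)-\check a(\cdot,y)\|\le Ch\lu y\ru^{-d-1}$.

By \eqref{layer:eq}, $\|u(\cdot+y)-u\|_1\le C|y|\,\|\phi\|_{C^1}$. So
\eqref{Y:eq} with $p=1$ and $p=\infty$ gives
$\|Yu\|_1\le Ch\|\phi\|_{C^1}$ and $\|Yu\|_\infty\le C\|\phi\|_\infty$.
Finally, $\|Yu\|^2\le\|Yu\|_1\|Yu\|_\infty$.
\end{proof}

\subsection{The discontinuous symbol}
To each $\xi\in\Om$ we attach the length
\[
\e=h/\om(\xi).
\]
Note that $h\le C\e$. As $P_\xi=\chi_\Om(\xi+hD)$, the complementary
projection is
\[
\Pi_\xi=I-P_\xi=F_\xi(\e D),\qquad
F_\xi(\eta)=1-\chi_\Om\bigl(\xi+\om(\xi)\eta\bigr).
\]
Since $|\nabla\om|\le1$, we have $F_\xi(\eta)=0$ for $|\eta|<1$.

Let $H$ be the characteristic function of $(0,\infty)$. Fix
$\theta\in C^1(\R)$ with $\theta(s)=0$ for $s\le0$ and $\theta(s)=1$ for
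$s\ge1$. For $\phi\in C^1$ split
\[
\phi\chi=u_0+u_1,\qquad u_0=\phi\cdot(H-\theta)(\la/\e),\qquad
u_1=\phi\cdot\theta(\la/\e).
\]
With $q_j(\eta)=\eta_j|\eta|^{-2}$ we have $\sum_jq_j(\eta)\eta_j=1$, and
therefore
\begin{equation}\label{split:eq}
\begin{aligned}
\Pi_\xi(\phi\chi)&=\Pi_\xi u_0
+\sum_{j=1}^d(q_jF_\xi)(\e D)\,\e D_ju_1,\\
\e\nabla u_1&=\phi\,\theta'(\la/\e)\nabla\la
+\e\,\theta(\la/\e)\nabla\phi .
\end{aligned}
\end{equation}

\begin{lem}\label{tail:lem}
If $\e\le1$, then $\|\Pi_\xi(\phi\chi)\|\le C\sqrt\e\,\|\phi\|_{C^1}$.
\end{lem}

\begin{proof}
We have $|q_jF_\xi|\le1$. The functions $u_0$ and $\theta'(\la/\e)$ vanish
outside the set $\{0<\la\le\e\}$, of measure at most $C\e$, and
$\theta(\la/\e)$ vanishes outside $\La$. Now use \eqref{split:eq}.
\end{proof}

\subsection{A trace formula}
Let $R_\xi=(T_\xi-z)^{-1}$ and
\begin{equation}\label{E:eq}
E(\xi,h)=\bigl(R_\xi\,\chi P_\xi A_\xi1,\ \chi\bigr)
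-\int_\La g_z(b(x,\xi))\,dx .
\end{equation}

\begin{lem}\label{trace:lem}
The operator $T$ is trace class, and
\[
\mathcal E_\al(g_z)=\frac1{(2\pi)^d\,h\log\al}\int_\Om E(\xi,h)\,d\xi .
\]
\end{lem}

\begin{proof}
Let $U$ be the unitary operator
$Uf=(2\pi h)^{-d/2}\int e_\xi f(\xi)\,d\xi$, so that $PU=U\chi_\Om$. The
operators $\chi PU$ and $APU$ have the kernels
\[
(2\pi h)^{-d/2}\chi(x)e_\xi(x)\chi_\Om(\xi)\quad\text{and}\quad
(2\pi h)^{-d/2}(Ae_\xi)(x)\chi_\Om(\xi).
\]
Both are square integrable, the second by Lemma~\ref{smooth:lem}. Hence
$T=\chi P(APU)(\chi PU)^*$ is trace class. Multiplying a Hilbert--Schmidt
operator on the left by a bounded operator amounts to applying the latter
to the kernel in the variable $x$. So, by cyclicity of the trace,
\begin{align*}
\tr g_z(T)&=\tr\bigl[(\chi PU)^*\,(T-z)^{-1}\chi P\,(APU)\bigr]\\
&=\frac1{(2\pi h)^d}\int_\Om
\bigl((T-z)^{-1}\chi PAe_\xi,\ \chi e_\xi\bigr)\,d\xi .
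\end{align*}
The integrand is the first term in \eqref{E:eq}. The second term in
\eqref{E:eq} integrates to $(2\pi)^d\,\GW_0(g_z(b))$.
\end{proof}

\section{Model problem in dimension one}\label{model:sect}

In this section we work in $L^2(\R,ds)$, and $\tau$ is the variable dual to
$s$. For $\gamma\in\R$ let $\Pi^\gamma$ be the projection on the
frequencies $\{\tau:\gamma\tau\ge1\}$, and let $P^\gamma=I-\Pi^\gamma$.
Define $v^\gamma$ in the range of $\Pi^\gamma$ by
\begin{equation}\label{v:eq}
\hat v^\gamma(\tau)=\frac1{i\tau\sqrt{2\pi}},\qquad\gamma\tau\ge1 .
\end{equation}
One may think of $v^\gamma$ as $\Pi^\gamma$ applied to the step function
$H$.

\begin{lem}\label{model:lem}
For $\beta\in\Sigma$ and $z\notin\Sigma$,
\begin{equation}\label{model:eq}
\frac{\beta^2}{(\beta-z)^2}\Bigl[\|v^\gamma\|^2
+\beta\bigl((\beta HP^\gamma H-z)^{-1}Hv^\gamma,v^\gamma\bigr)\Bigr]
=2\pi|\gamma|\,\GA(g_z;\beta).
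\end{equation}
\end{lem}

\begin{proof}
For $\gamma=0$ both sides vanish. Let $\gamma\ne0$, write $v=v^\gamma$, and
consider the operator $G=\Pi^\gamma H\Pi^\gamma$ on the range of
$\Pi^\gamma$. We claim that its spectral measure at $v$ is uniform:
\begin{equation}\label{uniform:eq}
(f(G)v,v)=\frac{|\gamma|}{2\pi}\int_0^1f(t)\,dt,\qquad f\in C[0,1].
\end{equation}
In the Fourier representation $H$ has the kernel
$\frac12\delta(\tau-\tau')+\frac1{2\pi i}\,\mathrm{p.v.}(\tau-\tau')^{-1}$.
The substitution $\gamma\tau=1+e^y$, with the Jacobian factor
$|\gamma|^{-1/2}e^{y/2}$, maps the range of $\Pi^\gamma$ unitarily onto
$L^2(\R,dy)$. It turns $G$ into the convolution with
\[
\frac12\delta(y)+\frac{\sgn\gamma}{2\pi i}\ \mathrm{p.v.}\,
\frac1{2\sinh(y/2)},
\]
and $v$, up to a unimodular constant, into
$(|\gamma|/2\pi)^{1/2}\bigl(2\cosh(y/2)\bigr)^{-1}$. Recall the classical
integrals
\[
\mathrm{p.v.}\!\int\frac{e^{-iky}\,dy}{2\sinh(y/2)}=-i\pi\tanh\pi k,\qquad
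\int\frac{e^{-iky}\,dy}{2\cosh(y/2)}=\frac\pi{\cosh\pi k}.
\]
Thus the Fourier transform in $y$ makes $G$ the multiplication by
$t(k)=\frac12(1-\sgn\gamma\,\tanh\pi k)$, and makes $v$ a function with
squared modulus
\[
\frac{|\gamma|}{2\pi}\cdot\frac{\pi}{2\cosh^2\pi k}
=\frac{|\gamma|}{2\pi}\,|t'(k)| .
\]
This proves \eqref{uniform:eq}.

For $w$ in the range of $\Pi^\gamma$ we have $HP^\gamma H\,Hw=H(I-G)w$ and
$(Hw,v)=(Gw,v)$. Therefore
\[
\bigl((\beta HP^\gamma H-z)^{-1}Hv,v\bigr)
=\bigl(G(\beta(I-G)-z)^{-1}v,v\bigr).
\]
By \eqref{uniform:eq}, with $t$ replaced by $1-t$, the square bracket in
\eqref{model:eq} equals
\[
\frac{|\gamma|}{2\pi}\int_0^1
\Bigl(1+\frac{\beta(1-t)}{\beta t-z}\Bigr)dt
=\frac{|\gamma|}{2\pi}\int_0^1\frac{\beta-z}{\beta t-z}\,dt .
\]
Comparing with \eqref{GAz:eq}, we obtain \eqref{model:eq}.
\end{proof}

\section{Rescaling at the boundary}\label{flat:sect}

In this section $(\xi,h)$ runs through a sequence such that
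\begin{equation}\label{regime:eq}
\xi\in\Om,\qquad\xi\to\xi_0\in\p\Om,\qquad\e=h/\om(\xi)\to0 .
\end{equation}
All limits are taken along this sequence, and its index is omitted. Note
that $h/\e=\om(\xi)\to0$.

\subsection{Convergence of boundary layers}
Let $\GH=L^2(\p\La\times\R,\,d\sigma\,ds)$. Denote by $\CC$ the space of
continuous functions $V(x,s)$ on $\R^d\times\R$ which vanish for $|s|$
larger than some constant. Their restrictions to $\p\La\times\R$ are dense
in $\GH$, and $\|V\|$ means the norm of the restriction. Put
\[
(JV)(x)=\e^{-1/2}\,V\bigl(x,\la(x)/\e\bigr).
\]
Since $dx=d\sigma\,d\la$ near $\p\La$, we have
\begin{equation}\label{iso:eq}
\|JV\|^2=\int_\R\int_{\la=\e s}|V(x,s)|^2\,d\sigma\,ds\to\|V\|^2 .
\end{equation}

\begin{defn}\label{conv:defn}
For a sequence $w\in L^2(\R^d)$ and $W\in\GH$ we write $w\too W$ if for
each $\delta>0$ there is $V\in\CC$ such that
$\limsup\|w-JV\|+\|W-V\|<\delta$.
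For a uniformly bounded sequence of operators $X$ in $L^2(\R^d)$ and a
bounded operator $X_0$ in $\GH$ we write $X\too X_0$ if $w\too W$ implies
$Xw\too X_0W$.
\end{defn}

The triangle inequality and \eqref{iso:eq} give the following rules.
\begin{itemize}
\item[(a)] The relation $w\too W$ is linear, and it implies
$\|w\|\to\|W\|$. By polarisation, scalar products converge as well.
Moreover, $JV\too V$.
\item[(b)] If for each $\delta>0$ there is a sequence $w'\too W'$ with
$\limsup\|w-w'\|+\|W-W'\|<\delta$, then $w\too W$.
\item[(c)] To prove that $X\too X_0$ it suffices to show that
$XJV\too X_0V$ for all $V$ in a subset of $\CC$ which is dense in $\GH$.
This follows from (b), since by (a), $w\too W$ implies
$\|w-JV\|\to\|W-V\|$.
\item[(d)] The relation $X\too X_0$ is preserved by sums and products. By
(b), it is also preserved by uniform approximation in the operator norm.
\end{itemize}

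\subsection{Limits of the operators}
We regard $\GH$ as the direct integral of copies of $L^2(\R,ds)$ over
$x\in\p\La$. Put
\[
b_0(x)=b(x,\xi_0),\qquad\gamma(x)=-\nabla\la(x)\cdot\nabla\om(\xi_0).
\]
Let $\Pi_0$, $P_0$ and $v\in\GH$ be equal on the fibre over $x$ to
$\Pi^{\gamma(x)}$, $P^{\gamma(x)}$ and $v^{\gamma(x)}$ respectively.
Functions of $x$ commute with $\Pi_0$, $P_0$ and $H=H(s)$, and $P_0v=0$.

For a bounded function $f$ on $\R^d$, let $f(\SD)$ be the operator in $\GH$
which multiplies the Fourier transform in $s$ by $f(\tau\nabla\la(x))$. In
particular $\Pi_0=F_0(\SD)$, where $F_0$ is the characteristic function of
the half-space $\{\eta:1+\eta\cdot\nabla\om(\xi_0)\le0\}$.

\begin{lem}\label{op:lem}
\begin{enumerate}
\item $\chi\too H$. If bounded continuous functions $\phi$ converge
uniformly to $\phi_0$, then $\phi\too\phi_0$ as multiplication operators.
\item $A_\xi\too b_0$ and $A_\xi^*\too\overline{b_0}$.
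\item If $q$ is one of the functions $1,q_1,\dots,q_d$, then
$(qF_\xi)(\e D)\too(qF_0)(\SD)$. In particular $P_\xi\too P_0$.
\item $R_\xi\too(b_0HP_0H-z)^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\phi_0JV=J(\phi_0V)$ and $\chi JV=J(HV)$. The functions
$V\in\CC$ vanishing near $s=0$ are dense in $\GH$, and for them
$HV\in\CC$. Now use (c).

(2) Let $V\in\CC$ and fix $y\in\R^d$. The function $JV(\cdot+hy)-JV$ is
supported in a layer $\{|\la|\le C\e\}$, of measure $O(\e)$. Since
$h/\e\to0$, the uniform continuity of $V$ on compact sets shows that this
function is uniformly $o(\e^{-1/2})$. So it tends to $0$ in $L^2$. By
\eqref{Y:eq} and dominated convergence, $\|YJV\|+\|Y^*JV\|\to0$. Since
$b_\xi\to b_0$ uniformly, the claim follows from (1) and (c).

(3) We first show that
\begin{equation}\label{mult:eq}
f(\e D)\too f(\SD)\qquad\text{for continuous $f$ with compact support.}
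\end{equation}
Let $V\in\CC$ and $V^y(x,s)=V(x,s+y\cdot\nabla\la(x))$. We have
\[
\la(x+\e y)/\e=\la(x)/\e+y\cdot\nabla\la(x)+o(1)
\]
uniformly in $x$ and in bounded $y$. So the argument used in (2) gives
$\|JV(\cdot+\e y)-JV^y\|\to0$, uniformly in bounded $y$. Suppose that
$f(\eta)=\int k(y)e^{iy\cdot\eta}dy$, with $k$ continuous and compactly
supported. Then
\[
f(\e D)JV=\int k(y)\,JV(\cdot+\e y)\,dy\ \too\
\int k(y)V^y\,dy=f(\SD)V,
\]
because $\int k(y)V^ydy\in\CC$. Such functions $f$ approximate uniformly
every continuous function with compact support. Hence \eqref{mult:eq}
follows from (c) and (d).

Let $L$ be the hyperplane $\{1+\eta\cdot\nabla\om(\xi_0)=0\}$, and let
$\zeta$ be a continuous function with compact support in
$\R^d\setminus L$. Since
\[
\frac{\om(\xi+\om(\xi)\eta)}{\om(\xi)}\to1+\eta\cdot\nabla\om(\xi_0)
\]
locally uniformly in $\eta$, we eventually have
$\zeta qF_\xi=\zeta qF_0$, and this function is continuous. Therefore, if
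$w\too W$, then \eqref{mult:eq} and (a) give
\[
(qF_\xi)(\e D)\,\zeta(\e D)w\too(qF_0)(\SD)\,\zeta(\SD)W,\qquad
\|w-\zeta(\e D)w\|\to\|W-\zeta(\SD)W\| .
\]
Now let $\zeta\ge0$ increase to $1$ on $\R^d\setminus L$. As $0\notin L$,
each line $\tau\mapsto\tau\nabla\la(x)$ meets $L$ at most once, and so
$\zeta(\SD)W\to W$ in $\GH$. Since $|qF_\xi|\le1$ and $|qF_0|\le1$, rule
(b) completes the proof of (3).

(4) By (1)--(3), $T_\xi=\chi P_\xi A_\xi P_\xi\chi\too b_0HP_0H$. All these
operators have norm at most $t_0$, and in case (S) they are self-adjoint.
For such operators the resolvent at $z$ is a limit of polynomials,
uniformly in the operator: use the Neumann series in case (T) and the
Weierstrass theorem in case (S). It remains to apply (d).
\end{proof}

\begin{lem}\label{vec:lem}
Suppose that $\|\phi\|_{C^1}$ stays bounded and that $\phi\to\phi_0$
uniformly. Then $\e^{-1/2}\,\Pi_\xi(\phi\chi)\too\phi_0v$.
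\end{lem}

\begin{proof}
Note that $H-\theta$ is the product of $H$ and a continuous function with
compact support. So Lemma~\ref{op:lem}(1) and the second line of
\eqref{split:eq} give
\[
\e^{-1/2}u_0\too\phi_0\,(H-\theta),\qquad
\e^{-1/2}\,\e D_ju_1\too-i\phi_0\,\theta'\,\p_j\la .
\]
We have $\sum_jq_j(\tau\nabla\la)\,\p_j\la=\tau^{-1}$. Hence, by the first
line of \eqref{split:eq} and Lemma~\ref{op:lem}(3), the sequence
$\e^{-1/2}\Pi_\xi(\phi\chi)$ has a limit, whose Fourier transform in $s$ is
\[
\phi_0(x)\,F_0(\tau\nabla\la(x))
\Bigl[\widehat{(H-\theta)}(\tau)+\frac{\widehat{\theta'}(\tau)}{i\tau}\Bigr].
\]
Since $(H-\theta)'+\theta'$ is the delta function, the bracket equals
$(i\tau\sqrt{2\pi})^{-1}$, as in \eqref{v:eq}.
\end{proof}

\section{Proof of Theorem \ref{res:thm}}\label{proof:sect}

\subsection{One plane wave}
Define the continuous function
\[
\Theta(\xi)=2\pi\int_{\p\La}\GA(g_z;b(x,\xi))\,
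|\nabla\la(x)\cdot\nabla\om(\xi)|\,d\sigma(x),\qquad\xi\in\overline\Om .
\]

\begin{lem}\label{wave:lem}
For all $\xi\in\Om$ we have $|E(\xi,h)|\le Cr^5\min(1,\e)$. For fixed $z$,
along any sequence satisfying \eqref{regime:eq},
$\e^{-1}E(\xi,h)\to\Theta(\xi_0)$.
\end{lem}

\begin{proof}
The bound $|E|\le Cr$ is clear from \eqref{E:eq} and
Lemma~\ref{smooth:lem}, so we may assume that $\e\le1$.

\underline{Step 1: expansion.} Since $F_\xi(\eta)\le|\eta|^2$,
Lemma~\ref{smooth:lem} gives
\[
\|P_\xi A_\xi1-b_\xi\|\le\|A_\xi1-b_\xi\|+\|\Pi_\xi b_\xi\|
\le Ch+\e^2\|\Delta b_\xi\|\le C(h+\e^2).
\]
On its invariant subspace $L^2(\La)$ the operator $T_\xi$ equals
$b_\xi-\chi Z$, where
\[
Z=b_\xi-P_\xi A_\xi P_\xi=-Y+\Pi_\xi A_\xi+P_\xi A_\xi\Pi_\xi .
\]
With $m=(b_\xi-z)^{-1}$, two applications of the resolvent identity give,
on this subspace,
\[
R_\xi=m+m\chi Zm+m\chi ZR_\xi\chi Zm .
\]
Put $\phi=b_\xi m$, $\psi=\overline m$, $u=\phi\chi$ and $u'=\psi\chi$.
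Since $(mb_\xi\chi,\chi)$ is the integral in \eqref{E:eq}, we obtain
\begin{equation}\label{exp:eq}
E=(Zu,u')+(R_\xi\chi Zu,Z^*u')+O\bigl(r(h+\e^2)\bigr).
\end{equation}
Writing $\Pi=\Pi_\xi$, we have
\begin{equation}\label{Z:eq}
\begin{aligned}
Zu&=-Yu+\Pi A_\xi u+P_\xi A_\xi\Pi u,\\
Z^*u'&=-Y^*u'+\Pi A_\xi^*u'+P_\xi A_\xi^*\Pi u',\\
(Zu,u')&=-(Yu,u')+(\Pi A_\xi u,\Pi u')+(\Pi u,\Pi A_\xi^*u')
-(A_\xi\Pi u,\Pi u'),
\end{aligned}
\end{equation}
where
\[
\Pi A_\xi u=\Pi(b_\xi\phi\chi)+\Pi Yu,\qquad
\Pi A_\xi^*u'=\Pi(\overline{b_\xi}\,\psi\chi)+\Pi Y^*u' .
\]

\underline{Step 2: the bound.} The $C^1$-norms of $\phi$, $\psi$,
$b_\xi\phi$ and $\overline{b_\xi}\psi$ do not exceed $Cr^2$. By
\eqref{Yu:eq},
\[
\|Yu\|+\|Y^*u'\|\le Cr^2\sqrt h,\qquad
|(Yu,u')|\le\|Yu\|_1\|u'\|_\infty\le Cr^4h .
\]
Together with Lemma~\ref{tail:lem} and $h\le C\e$, this shows that the
norms of $\Pi u$, $\Pi u'$, $\Pi A_\xi u$ and $\Pi A_\xi^*u'$ are at most
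$Cr^2\sqrt\e$. Now \eqref{exp:eq} and \eqref{Z:eq} give $|E|\le Cr^5\e$.

\underline{Step 3: the limit.} Assume \eqref{regime:eq}. Then $h=o(\e)$, so
the terms containing $Y$ or $Y^*$ and the remainder in \eqref{exp:eq} are
negligible. The functions $\phi$ and $\psi$ converge uniformly to
$\phi_0=b_0(b_0-z)^{-1}$ and $\psi_0=(\overline{b_0}-\overline z)^{-1}$. By
Lemma~\ref{vec:lem},
\begin{alignat*}{2}
\e^{-1/2}\Pi u&\too\phi_0v,&\qquad
\e^{-1/2}\Pi A_\xi u&\too b_0\phi_0v,\\
\e^{-1/2}\Pi u'&\too\psi_0v,&
\e^{-1/2}\Pi A^*_\xi u'&\too\overline{b_0}\psi_0v .
\end{alignat*}
Insert these limits in \eqref{Z:eq}. Using Lemma~\ref{op:lem} and $P_0v=0$,
we get
\[
\e^{-1/2}Zu\too b_0\phi_0v,\qquad
\e^{-1/2}Z^*u'\too\overline{b_0}\psi_0v,\qquad
\e^{-1}(Zu,u')\to(b_0\phi_0v,\psi_0v).
\]
Hence, by \eqref{exp:eq} and Lemma~\ref{op:lem}(4),
\[
\e^{-1}E\to(b_0\phi_0v,\psi_0v)
+\bigl((b_0HP_0H-z)^{-1}Hb_0\phi_0v,\ \overline{b_0}\psi_0v\bigr).
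\]
Since $b_0\phi_0\overline{\psi_0}=b_0^2(b_0-z)^{-2}$, this is the integral
over $\p\La$ of the left-hand side of \eqref{model:eq} with $\beta=b_0(x)$
and $\gamma=\gamma(x)$. By Lemma~\ref{model:lem} it equals $\Theta(\xi_0)$.
\end{proof}

\subsection{Integration over the plane waves}
By \eqref{layer:eq} and \eqref{log:eq},
\[
\int_\Om\min(1,\e)\,d\xi=|\{0<\om\le h\}|
+h\int_{\om>h}\frac{d\xi}{\om(\xi)}\le Ch\log\al .
\]
So Lemmas~\ref{trace:lem} and~\ref{wave:lem} give
$|\mathcal E_\al(g_z)|\le Cr^5$.

Now fix $z$ and $\delta>0$. There is a number $\kappa\in(0,1)$ such that
\[
|E(\xi,h)-\e\,\Theta(\xi)|\le\delta\e
\qquad\text{whenever}\quad h/\kappa<\om(\xi)<\kappa .
\]
Otherwise, by compactness of $\overline\Om$, we could find a sequence
satisfying \eqref{regime:eq} and contradicting Lemma~\ref{wave:lem}. The
set $\{0<\om\le h/\kappa\}$ has measure $O(h)$, and $\e=O(h)$ on the set
$\{\om\ge\kappa\}$. Therefore
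\[
\Bigl|\int_\Om E\,d\xi-h\int_{\om>h}\frac{\Theta(\xi)}{\om(\xi)}\,d\xi\Bigr|
\le C\delta\,h\log\al+C_{\kappa,z}\,h .
\]
As $\delta$ is arbitrary, Lemma~\ref{trace:lem} and \eqref{log:eq} yield
\[
\lim_{\al\to\infty}\mathcal E_\al(g_z)
=\frac1{(2\pi)^d}\int_{\p\Om}\Theta\,d\sigma=\GW_1(\GA(g_z;b)).
\]
In the last equality we used that
$|\nabla\la\cdot\nabla\om|\,d\sigma(x)\,d\sigma(\xi)
=|n_{\p\La}\cdot n_{\p\Om}|\,dS_x\,dS_\xi$.
Theorem~\ref{res:thm} is proved. \qed

\section{Closing the asymptotics: proof of Theorems \ref{anal:thm} and
\ref{smooth:thm}}\label{close:sect}

In both cases there is a complex measure $\mu$ on
$\mathbb C\setminus\Sigma$ such that
\begin{equation}\label{rep:eq}
\int r(z)^5\,d|\mu|(z)<\infty,\qquad g(t)=\int g_z(t)\,d\mu(z),\quad
t\in\Sigma,
\end{equation}
and such that the same representation holds with $T$ in place of $t$. To
see this, put $f(t)=g(t)/t$. Since $g(0)=0$, this function is analytic in
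case (T) and smooth in case (S).

In case (T), use Cauchy's formula: take $d\mu=-(2\pi i)^{-1}f(z)\,dz$ on a
circle centred at $0$, of radius slightly greater than $t_0$.

In case (S), only the values of $g$ on $\Sigma$ matter, so we may assume
that $f$ has compact support. Take $\zeta\in C_0^\infty(\R)$ equal to $1$
near $0$, and put
\[
\tilde f(t+is)=\zeta(s)\sum_{k=0}^5f^{(k)}(t)\frac{(is)^k}{k!}.
\]
Then $\tilde f$ has compact support and
$|\overline\p\tilde f(z)|\le C_f|\im z|^5$. By the Cauchy--Green formula,
$f(t)=\int(t-z)^{-1}d\mu(z)$ for real $t$, where $\mu$ has the density
$\pi^{-1}\overline\p\tilde f$ with respect to the area. Since
$r(z)\le1+|\im z|^{-1}$, we get \eqref{rep:eq}. The representation of
$g(T)$ follows by the spectral theorem.

The trace norm of $g_z(T)$ is at most $r(z)$ times that of $T$. The
integrands defining $\GW_0(g_z(b))$ and $\GA(g_z;b)$ are bounded by
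$Cr(z)^2$, see \eqref{GAz:eq}. Hence, by \eqref{rep:eq} and Fubini's
theorem,
\[
\mathcal E_\al(g)=\int\mathcal E_\al(g_z)\,d\mu(z),\qquad
\GW_1(\GA(g;b))=\int\GW_1(\GA(g_z;b))\,d\mu(z).
\]
By Theorem~\ref{res:thm} and dominated convergence,
$\mathcal E_\al(g)\to\GW_1(\GA(g;b))$. In case (T) this is
Theorem~\ref{anal:thm}, and in case (S) it is Theorem~\ref{smooth:thm}.
\qed

\end{document}
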